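\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bi}{{\bf i}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\RV}{\mathcal{R}_{-\alpha}}

\title{A short proof of the tail asymptotics\\ for linear recursions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the solution, constructed on a weighted branching tree, of
$$R\stackrel{\mathcal D}{=}\sum_{i=1}^N C_iR_i+Q,$$
where the weights $C_i$ are nonnegative and $(Q,N,C_1,C_2,\dots)$ has an arbitrary dependence structure. Olvera-Cravioto found the asymptotics of $P(R>x)$ when one of $Z_N=\sum_{i=1}^NC_i$ and $Q$ is regularly varying with index $-\alpha<-1$ and the other has a finite moment of higher order. We give a short, self-contained proof of both theorems. Listing the nodes one at a time turns $R-E[R]$ into a martingale series, and one stopping time isolates the single term that makes this series large. The argument also covers cases in which $Q$ and $Z_N$ have comparable tails.
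\end{abstract}

\section{Introduction}

The subject of this paper is the right tail of the solution to
\begin{equation}\label{eq:SFPE}
R\stackrel{\mathcal D}{=}\sum_{i=1}^N C_iR_i+Q .
\end{equation}
Here $Q$ is real, $N$ takes values in $\{0,1,\dots\}\cup\{\infty\}$, the $C_i$ are nonnegative, and the joint law of these variables is arbitrary. The $R_i$ are i.i.d.\ copies of $R$, independent of $(Q,N,C_1,C_2,\dots)$. The equation is a standard model for PageRank, in which $N$ is the in-degree of a page. It also describes the total progeny of a branching process and, for $N\equiv1$, perpetuities. We write
$$Z_N=\sum_{i=1}^NC_i,\qquad \rho_\theta=E\Big[\sum_{i=1}^NC_i^\theta\Big],\qquad \rho=\rho_1 .$$

When $\rho\vee\rho_\alpha<1$, a regularly varying tail of index $-\alpha$ passes from $Q$ or $Z_N$ to $R$. Grey \cite{Grey} showed this for $N\equiv1$, and the case of i.i.d.\ weights independent of $(Q,N)$ was studied in \cite{JO10,VL}. The general results, restated below as Theorems \ref{T.Z} and \ref{T.Q}, are Theorems 3.4 and 4.4 of Olvera-Cravioto \cite{Olv}; see \cite{OlvPR} for a later application. The proof in \cite{Olv} first treats finitely many generations of the tree, using the theory of weighted random sums developed in \cite{OlvSums}. It then passes to the limit through a tail bound for the $n$th generation that is uniform in $n$. That bound rests on an exponential inequality for truncated sums and a chain of five lemmas. Asmussen and Foss \cite{AF} found a much shorter proof for $C_i\equiv1$ and $Q\ge0$, by reducing the problem to a theorem of Foss and Zachary \cite{FZ} on the maximum of a stopped random walk.

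We obtain both general theorems from the single relation
\begin{equation}\label{eq:Intro}
P(R>x)\sim\frac{P(Q+mZ_N>x)}{1-\rho_\alpha},\qquad m=\frac{E[Q]}{1-\rho},
\end{equation}
where $\sim$ means that the ratio tends to one as $x\to\infty$. The proof writes $R-m$ as a series of martingale differences, one for each node, and stops when a running total of their sizes exceeds a level $t=o(x)$. The terms before the stopping time contribute at most $t$. The terms after it are negligible by a moment inequality. The tail of the one remaining term is given by an exact formula. No truncation, exponential bound or finite-generation asymptotics is needed, and all $\alpha>1$ are treated together. Apart from textbook facts we use only Potter's bound and the von Bahr--Esseen inequality, both stated in the Appendix.

Several of the ingredients have precedents. For unit weights, both \eqref{eq:Intro} and the device of summing $Q+m(N-1)$ over the nodes appear in \cite{AF}. Iksanov and Polotskiy \cite{IP} proved the analogue of \eqref{eq:Intro} for the homogeneous equation, using a martingale indexed by generations and a decomposition at its first large increment. Hult and Samorodnitsky \cite{HS} have a general tail theorem for series with predictable coefficients, and our series is of that type. We do not use their theorem, which assumes two-sided regular variation and is proved by truncation, separately for different ranges of $\alpha$. Splitting a sum at a first passage time is the idea behind Hoffmann-J{\o}rgensen's inequality \cite{HJ}. What we add is the weighted representation \eqref{eq:Rep}, together with the observation that one such split and one use of H\"older's inequality suffice (Proposition~\ref{P.Rest}).

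Section \ref{S.Tree} constructs $R$ and the martingale. Section \ref{S.Main} establishes \eqref{eq:Intro}, and Section \ref{S.Cases} deduces the two theorems of \cite{Olv}. Three short estimates are proved in Section \ref{S.Proofs}.

\section{Construction of a martingale on a tree}\label{S.Tree}

Set $C_i=0$ for $i>N$ and let $\psi=(Q,C_1,C_2,\dots)$. Let $U$ be the set of finite sequences $\bi$ of positive integers, including the empty sequence $\emptyset$, and let $|\bi|$ denote length. Attach to the nodes $\bi\in U$ i.i.d.\ copies $\psi_\bi=(Q_\bi,C_{(\bi,1)},C_{(\bi,2)},\dots)$ of $\psi$, with $\psi_\emptyset=\psi$. Define
\begin{equation}\label{eq:R}
\Pi_\emptyset=1,\qquad \Pi_{(\bi,j)}=\Pi_\bi C_{(\bi,j)},\qquad R=\sum_{\bi\in U}\Pi_\bi Q_\bi .
\end{equation}
Nodes outside the family tree have weight zero, so this is the solution of \eqref{eq:SFPE} studied in \cite{Olv}.

Except in Section \ref{S.Cases}, we assume throughout that for some $\alpha>1$ and $\epsilon>0$,
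\begin{equation}\label{eq:A}
\rho\vee\rho_\alpha<1,\qquad \rho_{\alpha+\epsilon}<\infty,\qquad E[|Q|^\beta]+E[Z_N^\beta]<\infty\quad\text{for all }0<\beta<\alpha .
\end{equation}
The map $\theta\mapsto\rho_\theta$ is convex on $[1,\alpha+\epsilon]$, and continuous there by dominated convergence. We can therefore fix $p>\alpha$ such that $\rho_\theta<1$ for all $\theta\in[1,p]$. Summing by generations,
\begin{equation}\label{eq:Geom}
E\Big[\sum_{\bi\in U}\Pi_\bi^\theta\Big]=\sum_{n=0}^\infty\rho_\theta^n=\frac1{1-\rho_\theta},\qquad 1\le\theta\le p .
\end{equation}
Since $\psi_\bi$ is independent of $\Pi_\bi$, it follows that $\sum_\bi\Pi_\bi f(\psi_\bi)$ converges absolutely a.s., with mean $E[f(\psi)]/(1-\rho)$, whenever $f(\psi)$ is integrable. In particular $E[R]=m$.

\medskip
{\bf Notation:} $\RV$ is the class of functions that are regularly varying at infinity with index $-\alpha$, and $\|\cdot\|_\beta$ is the $L^\beta$ norm.

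\subsection{Centering the solution}

The variable $X=Q+m(Z_N-1)$ has mean $E[Q]-m(1-\rho)=0$. Let $X_\bi=Q_\bi+m(\sum_jC_{(\bi,j)}-1)$ be its copy at node $\bi$. Every node other than the root has exactly one parent, so
$$\sum_{\bi\in U}\Pi_\bi X_\bi=R+m\Big(\sum_{\bi\in U}\sum_{j\ge1}\Pi_{(\bi,j)}-\sum_{\bi\in U}\Pi_\bi\Big)=R-m .$$

List $U$ as $\bi_1,\bi_2,\dots$ in order of increasing sum of coordinates, breaking ties in any fixed way. Each value of this sum occurs finitely often, and every node comes after its ancestors. Put $\pi_k=\Pi_{\bi_k}$, $\xi_k=X_{\bi_k}$ and $\mathcal F_k=\sigma(\psi_{\bi_1},\dots,\psi_{\bi_k})$, with $\mathcal F_0$ trivial. Then
\begin{equation}\label{eq:Rep}
M:=R-m=\sum_{k=1}^\infty\pi_k\xi_k .
\end{equation}
Here $\pi_k$ is $\mathcal F_{k-1}$-measurable, while $\xi_k$ is an $\mathcal F_k$-measurable copy of $X$ that is independent of $\mathcal F_{k-1}$. The terms of \eqref{eq:Rep} are thus martingale differences.

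\subsection{Moments of the absolute series}

The series $\sum_k\pi_k|\xi_k|$ and $\sum_k\pi_k$ are both dominated by
$$S=\sum_{k=1}^\infty\pi_k(1+|\xi_k|).$$
The following moment bound is known (see \cite{JO12}). A direct proof is given in Section \ref{SS.Moments}.

\begin{lem}\label{L.Moments}
$E[S^\beta]<\infty$ for every $1<\beta<\alpha$.
\end{lem}

\section{The case when $Q+mZ_N$ is regularly varying}\label{S.Main}

For $t>0$ define a stopping time, and the term of \eqref{eq:Rep} that it selects, by
$$\tau=\tau_t=\inf\Big\{n\ge1:\ \sum_{k=1}^n\pi_k(1+|\xi_k|)>t\Big\},\qquad J_t=\sum_{k=1}^\infty 1(\tau=k)\,\pi_k\xi_k .$$
Note that $\{\tau<\infty\}=\{S>t\}$. Write $\Hb(x)=P(X>x)$. We first find the tail of $J_t$; the proof is in Section \ref{SS.Jump}.

\begin{lem}\label{L.Jump}
If $\Hb\in\RV$, then $P(J_t>y)/\Hb(y)\to(1-\rho_\alpha)^{-1}$ as $t,y\to\infty$ with $t\le y$.
\end{lem}

It remains to see that the other terms do not matter. This is the main estimate of the paper, and it is proved in Section \ref{SS.Rest} from the moment conditions \eqref{eq:A} alone.

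\begin{prop}\label{P.Rest}
There are constants $s>\alpha$ and $K<\infty$ such that
$$P(|M-J_t|>2t)\le Kt^{-s}\qquad\text{for all }t>0 .$$
\end{prop}

\begin{thm}\label{T.Main}
Assume \eqref{eq:A} and let $m=E[Q]/(1-\rho)$. If $P(Q+mZ_N>x)\in\RV$, then
$$P(R>x)\sim(1-\rho_\alpha)^{-1}P(Q+mZ_N>x)\qquad\text{as }x\to\infty .$$
\end{thm}

{\sc Remarks:} (i) The variables $Q$ and $Z_N$ may be dependent and have tails of the same order, as when $Q=Z_N$. This situation is not covered by \cite{Olv}. (ii) For $C_i\equiv1$ and $Q\ge0$ the formula is that of \cite[Theorem 1]{AF}, which also allows intermediate regular variation.

\begin{proof}[Proof of Theorem \ref{T.Main}]
We have $\Hb(x)=P(Q+mZ_N>x+m)$, so $\Hb\in\RV$. Take $s$ and $K$ from Proposition \ref{P.Rest}, fix $a\in(\alpha/s,1)$, and set $t=x^a$. Then
$$P(J_t>x+2t)-Kt^{-s}\le P(M>x)\le P(J_t>x-2t)+Kt^{-s}.$$
Since $as>\alpha$, we have $t^{-s}=o(\Hb(x))$. Since $t=o(x)$, Lemma \ref{L.Jump} applies with $y=x\pm2t$, and $\Hb(x\pm2t)\sim\Hb(x)$. Hence $P(M>x)\sim(1-\rho_\alpha)^{-1}\Hb(x)$. Replacing $x$ by $x-m$ gives the theorem.
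\end{proof}

\section{The cases when the sum of the weights or $Q$ dominates}\label{S.Cases}

We now recover Theorems 3.4 and 4.4 of \cite{Olv} under their original hypotheses. In both, $R$ is given by \eqref{eq:R}.

\begin{thm}\label{T.Z}
Let $\alpha>1$ and $\rho\vee\rho_\alpha<1$. If $P(Z_N>x)\in\RV$, $E[Q]>0$, and both $E[|Q|^{\alpha+\epsilon}]$ and $\rho_{\alpha+\epsilon}$ are finite for some $\epsilon>0$, then
$$P(R>x)\sim\frac{(E[Q])^\alpha}{(1-\rho)^\alpha(1-\rho_\alpha)}\,P(Z_N>x)\qquad\text{as }x\to\infty .$$
\end{thm}

\begin{proof}
Regular variation gives $E[Z_N^\beta]<\infty$ for $0<\beta<\alpha$, so \eqref{eq:A} holds. As $m>0$, Lemma \ref{L.Add} yields $P(Q+mZ_N>x)\sim P(mZ_N>x)\sim m^\alpha P(Z_N>x)$. Now apply Theorem \ref{T.Main}.
\end{proof}

\begin{thm}\label{T.Q}
Let $\alpha>1$ and $\rho\vee\rho_\alpha<1$. If $P(Q>x)\in\RV$, $E[|Q|^\beta]<\infty$ for all $0<\beta<\alpha$, and $E[Z_N^{\alpha+\epsilon}]<\infty$ for some $\epsilon>0$, then
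$$P(R>x)\sim(1-\rho_\alpha)^{-1}P(Q>x)\qquad\text{as }x\to\infty .$$
\end{thm}

\begin{proof}
We have $\rho_{\alpha+\epsilon}\le E[Z_N^{\alpha+\epsilon}]<\infty$, so \eqref{eq:A} holds. Whatever the sign of $m$, Lemma \ref{L.Add} yields $P(Q+mZ_N>x)\sim P(Q>x)$. Now apply Theorem \ref{T.Main}.
\end{proof}

\section{Proofs}\label{S.Proofs}

\subsection{Moments of $S$}\label{SS.Moments}

We separate one summand from the others, as in the proof of Rosenthal's inequality for nonnegative variables \cite{Ros}.

\begin{proof}[Proof of Lemma \ref{L.Moments}]
Let $B=1+|X|$ and $S_n=\sum_{|\bi|<n}\Pi_\bi(1+|X_\bi|)$. Then $S_0=0$, $S_n\uparrow S$, and $E[S_n]\le\mu:=E[B]/(1-\rho)$. Moreover,
$$Y:=S_{n+1}=B+\sum_iC_iS_{n,i},$$
where the $S_{n,i}$ are i.i.d.\ copies of $S_n$, independent of $\psi$. Minkowski's inequality, applied to the sum conditionally on $\psi$, gives $\|S_{n+1}\|_\beta\le\|B\|_\beta+\|Z_N\|_\beta\|S_n\|_\beta$. So every $\|S_n\|_\beta$ is finite.

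Choose $\delta>0$ so that $\lambda=(1+\delta)^{\beta-1}$ satisfies $\lambda\rho_\beta<1$, and let $\kappa=(1+1/\delta)^{\beta-1}$. Considering $v\le\delta u$ and $v>\delta u$ separately shows that $(u+v)^{\beta-1}\le\lambda u^{\beta-1}+\kappa v^{\beta-1}$ for $u,v\ge0$. With $Y_i=B+\sum_{j\ne i}C_jS_{n,j}$, this gives
\begin{align*}
Y^\beta&=BY^{\beta-1}+\sum_iC_iS_{n,i}\,(C_iS_{n,i}+Y_i)^{\beta-1}\\
&\le BY^{\beta-1}+\lambda\sum_iC_i^\beta S_{n,i}^\beta+\kappa\sum_iS_{n,i}\,C_iY_i^{\beta-1}.
\end{align*}
Now $S_{n,i}$ is independent of $(C_i,Y_i)$, and both $Y_i$ and $S_n$ are at most $Y$. Taking expectations and using H\"older's inequality,
$$\|Y\|_\beta^\beta\le\lambda\rho_\beta\|Y\|_\beta^\beta+E\big[(B+\kappa\mu Z_N)Y^{\beta-1}\big]\le\lambda\rho_\beta\|Y\|_\beta^\beta+\|B+\kappa\mu Z_N\|_\beta\,\|Y\|_\beta^{\beta-1}.$$
Hence $\|S_{n+1}\|_\beta\le\|B+\kappa\mu Z_N\|_\beta/(1-\lambda\rho_\beta)$ for all $n$, and the lemma follows by monotone convergence.
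\end{proof}

\subsection{The term at the stopping time}\label{SS.Jump}

The argument is the usual proof of Breiman's lemma \cite{Bre}, summed over the nodes.

\begin{proof}[Proof of Lemma \ref{L.Jump}]
Let $0<t\le y$. If $\tau\ge k$ and $\pi_k\xi_k>y$, then $\tau=k$. Hence $\{J_t>y\}$ is the disjoint union of the events $\{\tau\ge k,\ \pi_k\xi_k>y\}$, $k\ge1$. Both $\{\tau\ge k\}$ and $\pi_k$ are determined by $\mathcal F_{k-1}$, so
$$\frac{P(J_t>y)}{\Hb(y)}=E\Big[\sum_{k=1}^\infty1(\tau_t\ge k)\,\frac{\Hb(y/\pi_k)}{\Hb(y)}\Big],$$
where a term with $\pi_k=0$ is read as zero. Since $\tau_t=\infty$ once $t\ge S$, the $k$th term tends a.s.\ to $\pi_k^\alpha$. For large $y$, Lemma \ref{L.Potter} bounds it by a fixed multiple of $\pi_k+\pi_k^p$. By \eqref{eq:Geom} and dominated convergence, the limit is $E[\sum_k\pi_k^\alpha]=(1-\rho_\alpha)^{-1}$.
\end{proof}

\subsection{The remaining terms}\label{SS.Rest}

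\begin{proof}[Proof of Proposition \ref{P.Rest}]
Write
$$M-J_t=\sum_k1(k<\tau)\,\pi_k\xi_k+L,\qquad L=\sum_k1(k>\tau)\,\pi_k\xi_k .$$
By the definition of $\tau$, the first sum is at most $t$ in absolute value, whether or not $\tau$ is finite. It is therefore enough to bound $P(|L|>t)$.

Fix $0<r<\min\{1,\alpha-1\}$ and let $\pi_*=\sup_k\pi_k$. Since $\{k>\tau\}\in\mathcal F_{k-1}$, the terms of $L$ are martingale differences. They all vanish unless $S>t$, and $\sum_k\pi_k^{1+r}\le S\pi_*^r$. The von Bahr--Esseen inequality \eqref{eq:vBE} and Fatou's lemma give, with $K_0=2E[|X|^{1+r}]<\infty$,
\begin{equation}\label{eq:L}
E[|L|^{1+r}]\le K_0\,E\Big[\sum_k1(k>\tau)\,\pi_k^{1+r}\Big]\le K_0\,E\big[1(S>t)\,S\,\pi_*^r\big].
\end{equation}

Choose $\beta\in(1,\alpha)$ so close to $\alpha$ that
$$s:=r+\beta(1-r/p)>\alpha .$$
This is possible because at $\beta=\alpha$ the expression equals $\alpha+r(1-\alpha/p)$, and $p>\alpha$. As $s>1+r$, we have $1(S>t)\le(S/t)^{s-1-r}$. Markov's inequality, \eqref{eq:L} and H\"older's inequality now give
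$$P(|L|>t)\le K_0\,t^{-s}\,E\big[S^{s-r}\pi_*^r\big]\le K_0\,t^{-s}\,\big(E[S^\beta]\big)^{1-r/p}\big(E[\pi_*^p]\big)^{r/p}.$$
Here $E[S^\beta]<\infty$ by Lemma \ref{L.Moments}, and $E[\pi_*^p]\le E[\sum_k\pi_k^p]<\infty$ by \eqref{eq:Geom}.
\end{proof}

\appendix
\section{Some standard inequalities}

The von Bahr--Esseen inequality \cite[Theorem 2]{vBE} states that if $1\le q\le2$ and $d_1,\dots,d_n$ are martingale differences in $L^q$, then
\begin{equation}\label{eq:vBE}
E\Big[\Big|\sum_{k=1}^nd_k\Big|^q\Big]\le2\sum_{k=1}^nE[|d_k|^q].
\end{equation}
Potter's bound \cite[Theorem 1.5.6(iii)]{BGT} states that for $f\in\RV$ and $\delta>0$ there is an $x_0>0$ such that
\begin{equation}\label{eq:Potter}
f(u)/f(v)\le2\max\big\{(v/u)^{\alpha-\delta},(v/u)^{\alpha+\delta}\big\}\qquad\text{for }u,v\ge x_0 .
\end{equation}
We have also used the basic facts that $f(y)\sim f(x)$ when $y\sim x\to\infty$, and that $x^\gamma f(x)$ tends to $\infty$ for $\gamma>\alpha$ and to $0$ for $\gamma<\alpha$. The next two lemmas are routine consequences.

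\begin{lem}\label{L.Potter}
Let $\Hb\in\RV$ be a distribution tail and let $1<\alpha<p$. There are constants $x_0$ and $K$ such that $\Hb(y/c)\le K(c+c^p)\Hb(y)$ for all $c>0$ and $y\ge x_0$.
\end{lem}

\begin{proof}
Use \eqref{eq:Potter} with $\delta=\min\{\alpha-1,p-\alpha\}$. If $y/c\ge x_0$, it gives $\Hb(y/c)\le2(c+c^p)\Hb(y)$. If $y/c<x_0$, it gives $\Hb(x_0)\le2(y/x_0)^p\,\Hb(y)\le2c^p\,\Hb(y)$, while $\Hb(y/c)\le1$. So $K=2/\Hb(x_0)$ works in both cases.
\end{proof}

\begin{lem}\label{L.Add}
Let $V$ and $W$ be random variables, possibly dependent, with $P(V>x)\in\RV$ and $E[|W|^s]<\infty$ for some $s>\alpha$. Then $P(V+W>x)\sim P(V>x)$.
\end{lem}

\begin{proof}
Let $t=x^a$ with $\alpha/s<a<1$. Then
$$P(V>x+t)-P(|W|>t)\le P(V+W>x)\le P(V>x-t)+P(|W|>t).$$
Here $P(V>x\pm t)\sim P(V>x)$, and $P(|W|>t)\le E[|W|^s]\,x^{-as}=o(P(V>x))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
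S.~Asmussen and S.~Foss.
Regular variation in a fixed-point problem for single- and multiclass branching processes and queues.
{\em Adv. Appl. Probab.}, 50(A):47--61, 2018. arXiv:1709.05140.

\bibitem{vBE}
B.~von Bahr and C.-G. Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$.
{\em Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BGT}
N.H. Bingham, C.M. Goldie, and J.L. Teugels.
{\em Regular Variation}.
Cambridge University Press, 1987.

\bibitem{Bre}
L.~Breiman.
On some limit theorems similar to the arc-sin law.
{\em Theory Probab. Appl.}, 10:323--331, 1965.

\bibitem{FZ}
S.~Foss and S.~Zachary.
The maximum on a random time interval of a random walk with long-tailed increments and negative drift.
{\em Ann. Appl. Probab.}, 13:37--53, 2003.

\bibitem{Grey}
D.R. Grey.
Regular variation in the tail behaviour of solutions of random difference equations.
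{\em Ann. Appl. Probab.}, 4:169--183, 1994.

\bibitem{HJ}
J.~Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
{\em Studia Math.}, 52:159--186, 1974.

\bibitem{HS}
H.~Hult and G.~Samorodnitsky.
Tail probabilities for infinite series of regularly varying random vectors.
{\em Bernoulli}, 14:838--864, 2008. arXiv:math/0702112.

\bibitem{IP}
A.~Iksanov and S.~Polotskiy.
Regular variation in the branching random walk.
arXiv:math/0604439, 2006.

\bibitem{JO10}
P.R. Jelenkovi\'c and M.~Olvera-Cravioto.
Information ranking and power laws on trees.
{\em Adv. Appl. Probab.}, 42:1057--1093, 2010.

\bibitem{JO12}
P.R. Jelenkovi\'c and M.~Olvera-Cravioto.
Implicit renewal theory and power tails on trees.
{\em Adv. Appl. Probab.}, 44:528--561, 2012. arXiv:1006.3295.

\bibitem{OlvSums}
M.~Olvera-Cravioto.
Asymptotics for weighted random sums.
{\em Adv. Appl. Probab.}, 44:1142--1172, 2012. arXiv:1102.0301.

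\bibitem{Olv}
M.~Olvera-Cravioto.
Tail behavior of solutions of linear recursions on trees.
{\em Stochastic Process. Appl.}, 122:1777--1807, 2012. arXiv:1108.3809.

\bibitem{OlvPR}
M.~Olvera-Cravioto.
PageRank's behavior under degree-degree correlations.
arXiv:1909.09744, 2019.

\bibitem{Ros}
H.P. Rosenthal.
On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables.
{\em Israel J. Math.}, 8:273--303, 1970.

\bibitem{VL}
Y.~Volkovich and N.~Litvak.
Asymptotic analysis for personalized web search.
{\em Adv. Appl. Probab.}, 42:577--604, 2010.

\end{thebibliography}

\end{document}
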